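\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Br}{\mathcal B}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Sc}{\mathcal S}
\newcommand{\p}{\partial}
\newcommand{\Vr}{V^{\mathrm{reg}}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\title[Singular polynomials for complex reflection groups]{Singular polynomials from orbit spaces of complex reflection groups}
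\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the polynomial representation of the rational Cherednik algebra of an arbitrary irreducible finite complex reflection group $W$ at arbitrary complex parameters. We find the multiplicity with which the reflection representation $V$, each Galois conjugate $U$ of $V$, and each exterior power $\Lambda^kU$ occur in the space of singular polynomials. For well-generated $W$ the copies of $U$ are given by a product formula on the orbit space $V/W$. This extends the theorem of Feigin and Silantyev, which treats $V$ itself for Coxeter groups at constant parameter. In their setting we also write the singular polynomials of all the types $\Lambda^kV$ in terms of the Saito polynomials.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible finite complex reflection group acting in $V=\C^n$. The rational Cherednik algebra of $W$ \cite{EG} acts in $\C[V]$ by means of the Dunkl operators \cite{DO}. Polynomials killed by all these operators are called singular \cite{DJO}. They detect reducibility of $\C[V]$, since the lowest degree part of any submodule consists of them. They were classified for the dihedral groups in \cite{DJO} and for the symmetric groups in \cite{Du}; see \cite{Gu} for the groups $G(r,1,2)$.

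Feigin and Silantyev \cite{FS} described one isotypic component uniformly for all Coxeter groups at constant parameter $c$. They proved that the multiplicity of $V$ among the singular polynomials is the number of degrees $d$ of $W$ such that $c\in(d-1)/h+\Z_{\ge0}$, where $h$ is the Coxeter number. They also expressed these polynomials through the Saito flat coordinates on $V/W$, using Dubrovin's almost duality \cite{Dub}.

Several existence results are known outside this setting. Residue formulas for $G(r,1,n)$ were given in \cite{CE} and \cite[Section 5]{FS}. Gordon and Griffeth \cite{GG} found singular systems of parameters for all complex reflection groups, in a one-parameter family of algebras and in degrees coprime to the generalized Coxeter number. Feigin and Veselov \cite{FV} treated Coxeter groups with two parameters when the degree is an exponent of $W$. Flat structures on the orbit spaces of well-generated groups were constructed in \cite{KMS,KoMS}. Their deformations with unequal weights were introduced by Arsie and Lorenzoni \cite{AL1}, who recently obtained them for all well-generated groups by a case analysis \cite{AL2}.

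In this paper we remove the assumptions on the group and on the parameter from the theorem of \cite{FS}, and we enlarge the set of isotypic components. For every $W$, every value of the parameters, every Galois conjugate $U$ of $V$ and every $k$ we determine the multiplicity of $\Lambda^kU$ in the space of singular polynomials. A classification in the other isotypic components is not obtained here.

We begin with the well-generated groups, where the argument is uniform. We reduce the problem to one ordinary differential system of Okubo type (Proposition~\ref{okubo}) and find all the singular polynomials of type $U$ by a product formula (Theorem~\ref{main}). For $U=V^*$ the Okubo form is essentially contained in the flat structures mentioned above, but we do not use them. Next we settle the remaining groups of the Shephard--Todd list (Theorems~\ref{imprim}, \ref{g31} and \ref{ranktwo}). Then we pass to the exterior powers (Theorem~\ref{exterior}). Here the singular polynomials are exterior products of the previous ones except at resonant parameters, where new families appear.

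In the last section we return to Coxeter groups at constant parameter and give these new families explicitly.

\section{Okubo systems on the orbit spaces}

Let $n\ge2$, let $\A$ be the set of mirrors of $W$, and let $\Vr$ be their complement. For $H\in\A$ choose a linear form $\alpha_H$ with kernel $H$. The pointwise stabilizer of $H$ is cyclic of order $e_H$. Let $s_H$ be its generator with determinant $\omega_H=e^{2\pi i/e_H}$, and let $\Pi_{H,j}$ be the projector of $\C[V]$ onto the eigenspace $\{q: q(s_Hx)=\omega_H^jq(x)\}$. Fix complex numbers $\nu_{H,j}$, $0<j<e_H$, which depend only on $j$ and on the orbit of $H$, and put $\nu_{H,0}=0$. The Dunkl operators are \cite{DO}
\begin{equation}\label{dunkl}
\nabla_\zeta=\p_\zeta-\sum_{H\in\A}\frac{\alpha_H(\zeta)}{\alpha_H(x)}\sum_{j}\nu_{H,j}\Pi_{H,j},\qquad \zeta\in V.
\end{equation}
For a Coxeter group $\nu_{H,1}=2c_H$, where $c$ is the usual parameter.

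Let $U$ be an irreducible $W$-module. A homomorphism of $W$-modules $U^*\to\C[V]$ is the same as an equivariant polynomial map $f\colon V\to U$. By \eqref{dunkl} the components of $f$ are singular if and only if
\begin{equation}\label{system}
df=\sum_{H\in\A}R_Hf\,d\log\alpha_H,
\end{equation}
where $R_H$ acts by $\nu_{H,j}$ on the $\omega_H^j$-eigenspace of $s_H$ in $U$. We denote by $\Sing(U)$ the space of equivariant polynomial solutions of \eqref{system}. Thus $\dim\Sing(U)$ is the multiplicity of $U^*$ in the space of singular polynomials.

The system \eqref{system} is integrable on $\Vr$ \cite{BMR}, so a local solution is freely determined by its value at one regular point. The operator $\sum_HR_H$ commutes with $W$, hence it is a scalar $D$. All the solutions are homogeneous of degree $D$. In particular, $\Sing(U)=0$ unless $D\in\Z_{\ge0}$.

We recall some invariant theory \cite[Chapter 10]{LT}. The equivariant polynomial maps $V\to U$ form a free module over $\C[V]^W$. Let $u_j$ be a homogeneous basis and $b_j=\deg u_j$. The vectors $u_j(x)$ form a basis of $U$ for any $x\in\Vr$. Let $u_j^*$, $b_j^*$ be the same objects for $U^*$. Gutkin's formula for the sum of the degrees gives
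\begin{equation}\label{gutkin}
\sum_j(b_j+b_j^*)=\sum_{H\in\A}e_H\codim U^{s_H}.
\end{equation}

\begin{lemma}\label{upper}
Suppose that $wx_0=\omega x_0$, where $w\in W$, $x_0\in\Vr$ and $\omega$ has order $d$. Then $\dim\Sing(U)\le\#\{j: b_j\equiv D\bmod d\}$.
\end{lemma}

\begin{proof}
An element $f\in\Sing(U)$ is determined by $f(x_0)$, and $wf(x_0)=\omega^Df(x_0)$. The vectors $u_j(x_0)$ form an eigenbasis of $w$ with the eigenvalues $\omega^{b_j}$.
\end{proof}

We are mainly concerned with the Galois conjugates $U=V^\sigma$, where $\sigma\in\mathrm{Aut}\,\C$. This class contains $V$ and is closed under duality. The element $s_H$ acts in such $U$ as a reflection with an eigenvalue $\omega_H^{a_H}$, $0<a_H<e_H$. Let $\pi_H$ be the projector onto the corresponding eigenline. Then
\[
R_H=\nu_H\pi_H,\qquad \nu_H:=\nu_{H,a_H},\qquad D=\frac1n\sum_{H\in\A}\nu_H.
\]
For $U=V^*$ one has $b_j=d_j-1$, where $d_1\ge\dots\ge d_n$ are the degrees of $W$.

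In the rest of this section and in the next one $W$ is \emph{well generated}, that is, generated by $n$ reflections. Put $h=d_1$. It is known that $h>d_2$, that $\sum_He_H=nh$, and that $wx_0=e^{2\pi i/h}x_0$ for some $w\in W$ and $x_0\in\Vr$ (see \cite{OS} and \cite[Section 2]{Be}). Let $t$ be a basic invariant of degree $h$ and let $y=(y_2,\dots,y_n)$ be the other basic invariants. Then $y(x_0)=0$, so the line $\C x_0$ is mapped onto the axis $y=0$ of the orbit space. We lift $\p_t$ to a $W$-invariant vector field on $\Vr$ and put
\[
\nabla_tf=\p_tf-\sum_HR_Hf\,\p_t\log\alpha_H.
\]
It turns out that this single operator controls the whole system.

\begin{lemma}\label{one}
Let $U$ be any irreducible $W$-module, and let $f\colon V\to U$ be a homogeneous polynomial map of degree $D$. If $\nabla_tf=0$ then $f$ satisfies \eqref{system}.
\end{lemma}

\begin{proof}
Near $x_0$ write $f=\sum_a\psi_aF_a$, where the $F_a$ form a basis of local solutions. The functions $\psi_a$ are holomorphic in the coordinates $(t,y)$. They are killed by $\p_t$ and by the Euler field $ht\p_t+\sum_id_iy_i\p_{y_i}$. So they are power series in $y$ of weighted degree zero, that is, constants.
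\end{proof}

\begin{proposition}\label{okubo}
Let $U$ be a Galois conjugate of $V$. Then $0<b_j<h$ for all $j$, and the basis $u_i^*$ can be chosen so that $b_i^*=h-b_i$ and the matrices
\[
P_{ij}=\langle u_i^*,u_j\rangle,\qquad B_{ij}=\langle u_i^*,\nabla_tu_j\rangle
\]
have the following properties. The entries of $P-t$ and $B$ belong to $\C[y]$, and on the axis $y=0$ one has $P=t$ and $B=h^{-1}\Diag(b_j-D)$. For $f=u\xi=\sum_j\xi_ju_j$ the equation $\nabla_tf=0$ takes the form
\begin{equation}\label{ok}
P\,\p_t\xi+B\xi=0.
\end{equation}
\end{proposition}

\begin{proof}
The entries of $P$ are invariants of positive degree, so $P=tP_0(t)$ on the axis, with a polynomial matrix $P_0$. By \eqref{gutkin} the degree of $\det P$ is $nh$, and $\det P(x_0)\ne0$. Hence $\det P_0$ is a nonzero constant. The $(i,j)$ entry of $P_0(0)$ vanishes unless $b_i^*+b_j=h$. After replacing the column $u^*$ by $P_0(0)^{-1}u^*$ we get $P_0(0)=1$ and $b_i^*=h-b_i$. Since $b_i$ and $b_i^*$ are positive, $0<b_i<h$.

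Now $\p_tP_{ij}$ has degree $b_j-b_i<h$, so it lies in $\C[y]$. A matrix over $\C[y]$ with entries of these degrees is block triangular, and its block diagonal part is its value at $y=0$. Thus $\p_tP$ is unipotent. Replacing $u^*$ by $(\p_tP)^{-1}u^*$ we obtain $\p_tP=1$.

The form $du_j-\sum_HR_Hu_j\,d\log\alpha_H$ is polynomial, because $R_Hu_j$ vanishes on $H$. The Jacobian of the basic invariants is proportional to $\prod_H\alpha_H^{e_H-1}$, so $\p_t$ has a pole of order less than $e_H$ along $H$. Hence the same is true for $B_{ij}$. The order of an invariant function along $H$ is divisible by $e_H$, so $B_{ij}$ is a polynomial. Its degree is $b_j-b_i<h$, whence $B_{ij}\in\C[y]$. On $\C^*x_0$ the Euler field equals $ht\p_t$, so $ht\nabla_tu_j=(b_j-D)u_j$ there. This gives the value of $B$ on the axis. Finally, \eqref{ok} is obtained by pairing $\nabla_tf$ with the $u_i^*$.
\end{proof}

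\section{Shifting}

We keep the notation of Proposition~\ref{okubo}. The next lemma is the classical contiguity relation for Okubo systems. For Frobenius manifolds it was used in \cite{Dub} and \cite[Section 3]{FS}.

\begin{lemma}\label{shift}
Suppose that $B+k$ is invertible and $P\p_t\xi+(B+k+1)\xi=0$. Then $\widehat\xi=-(B+k)^{-1}P\xi$ satisfies $P\p_t\widehat\xi+(B+k)\widehat\xi=0$.
\end{lemma}

\begin{proof}
We have $\p_t(P\xi)=\xi+P\p_t\xi=-(B+k)\xi$. Hence $\p_t\widehat\xi=\xi$, and the claim follows.
\end{proof}

The matrix $hB+D$ is block triangular, and its diagonal blocks are the scalars $b$, where $b$ runs over the distinct values among $b_1,\dots,b_n$. Therefore $\prod_b(hB+D-b)=0$. Let $\epsilon_j$ be the $j$th unit column and put
\begin{equation}\label{eigen}
\xi^{j}=\prod_{b\ne b_j}\frac{hB+D-b}{b_j-b}\;\epsilon_j\in\C[y]^n.
\end{equation}
Then $(hB+D)\xi^j=b_j\xi^j$, and $\xi^j=\epsilon_j$ on the axis. The maps $u\xi^j$ take the place of the differentials of the Saito polynomials.

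\begin{theorem}\label{main}
Let $W$ be well generated and let $U$ be a Galois conjugate of $V$. Then for all values of the parameters
\[
\dim\Sing(U)=\#\{j: D\in b_j+h\Z_{\ge0}\}.
\]
A basis of $\Sing(U)$ is formed by the maps
\begin{equation}\label{product}
f_j=u\,B^{-1}P\,(B+1)^{-1}P\cdots(B+m-1)^{-1}P\,\xi^{j},
\end{equation}
where $j$ runs over the indices with $D=b_j+mh$, $m\in\Z_{\ge0}$.
\end{theorem}

\begin{proof}
Let $D=b_j+mh$. The diagonal entries of $B+k$ are $(b_i-b_j)/h+k-m$. They are nonzero for $0\le k<m$ because $|b_i-b_j|<h$. So these matrices are invertible over $\C[y]$, and $f_j$ is an equivariant polynomial map. Applying $B$ to $\xi$ preserves the degree of $u\xi$, while applying $P$ raises it by $h$. Hence $f_j$ is homogeneous of degree $D$.

We have $\p_t\xi^j=0$ and $(B+m)\xi^j=0$. Applying Lemma~\ref{shift} for $k=m-1,\dots,0$ we get $\nabla_tf_j=0$. Thus $f_j\in\Sing(U)$ by Lemma~\ref{one}. On the line $\C x_0$ we have $f_j=(-t)^mu_j/m!$, so these maps are linearly independent. Since $0<b_j<h$, their number equals the upper bound given for $D\in\Z_{\ge0}$ by Lemma~\ref{upper} with $d=h$.
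\end{proof}

\begin{example}
For $W=F_4$ and $U=V$ we have $D=6(c_1+c_2)$ and $b_j=1,5,7,11$. So $V$ occurs among the singular polynomials exactly when $6(c_1+c_2)$ is a positive integer coprime to $6$. The multiplicity is one at every point of these lines.
\end{example}

\begin{remark}\label{closed}
For $U=V^*$ the covector $R_Hf$ is proportional to $\alpha_H$, so any solution of \eqref{system} is a closed $1$-form. Thus $\Sing(V^*)$ consists of the differentials of invariant polynomials, which generalize the twisted periods of \cite{Dub,FS}.
\end{remark}

\section{Singular polynomials for the remaining groups}

The irreducible groups which are not well generated are $G(r,p,n)$ with $1<p<r$, seven exceptional groups of rank two, and $G_{31}$ \cite{LT}. Throughout this section $U=V^\sigma$.

Let first $W=G(r,p,n)$ with $r\ge2$, $n\ge3$. The action in $U=\C^n$ is obtained by raising the entries of the monomial matrices to a power $a$, where $0<a<r$ and $\gcd(a,r)=1$. Write $\nu_H=\nu_0$ for the mirrors $x_i=0$ (with $\nu_0=0$ if $p=r$) and $\nu_H=2\kappa$ for the other mirrors. Put $\theta=(\nu_0-a)/r$. We have $D=\nu_0+r(n-1)\kappa$. The system \eqref{system} is also a system for $G(r,1,n)$. For that group $h=rn$ and $u_k=(x_j^{a+r(k-1)})_{j=1}^n$.

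\begin{theorem}\label{imprim}
For $W=G(r,p,n)$, $n\ge3$, a basis of $\Sing(U)$ consists of the following maps, each present under the stated conditions.
\begin{enumerate}
\item If $D\in a+r\Z_{\ge0}$, the map \eqref{product} for the group $G(r,1,n)$.
\item If $\kappa\in\frac1p\Z\setminus\Z$, $\nu_0\ge0$ and $m:=\kappa-\theta-1\in\Z_{\ge0}$, the map with the components $x_j^a\,\p Q/\p z_j$, where $z_i=x_i^r$ and
\[
Q=\sum_{k_1+\dots+k_n=m}\ \prod_{i=1}^n\binom{\kappa}{k_i}z_i^{\kappa-k_i}.
\]
\end{enumerate}
\end{theorem}

The second map is the residue at zero found in \cite[Section 5]{FS}, and the first one corresponds to the residue at infinity of \cite{CE}.

\begin{proof}
Write the components of $f$ as $x_j^aF_j(z)$, and let $\p_i=\p/\p z_i$. For $i\ne j$ the system \eqref{system} gives
\[
\frac{\p (x_j^aF_j)}{\p x_i}=\kappa\sum_{\omega^r=1}\frac{x_j^aF_j-\omega^{-a}x_i^aF_i}{x_i-\omega x_j}.
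\]
After summation this becomes
\begin{equation}\label{epd}
(z_i-z_j)\p_iF_j=\kappa(F_j-F_i).
\end{equation}
These equations together with homogeneity of degree $D$ are equivalent to \eqref{system}. Equivariance under the diagonal matrices of $W$ means that the exponents of each monomial in $F_j$ are congruent to one and the same $\lambda\in\frac1p\Z/\Z$. The parts of $f$ with different $\lambda$ are separately equivariant solutions. The part with $\lambda=0$ is equivariant under $G(r,1,n)$, so it is described by Theorem~\ref{main}.

Consider a nonzero part with $\lambda\ne0$. By \eqref{epd} we have $\p_iF_j=\p_jF_i$. Hence $F_j=\p_jQ$, where $Q$ is a finite sum of monomials of degree $n\kappa-m$ with all exponents in $\lambda+\Z$. Now \eqref{epd} reads
\[
(z_i\p_i-\kappa)\p_jQ=(z_j\p_j-\kappa)\p_iQ.
\]
The operator $\p_j$ is injective on such sums. So the highest exponent of $z_i$ in $Q$ equals $\kappa$. It follows that $\kappa\equiv\lambda$, $m\in\Z_{\ge0}$ and $Q=\sum_{|k|=m}q_k\prod_iz_i^{\kappa-k_i}$ with $k\in\Z_{\ge0}^n$. The equations become
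\[
l_i(\kappa-l_j+1)q_{l-\epsilon_j}=l_j(\kappa-l_i+1)q_{l-\epsilon_i},\qquad |l|=m+1.
\]
As $\kappa\notin\Z$, they hold exactly when $q_k$ is proportional to $\prod_i\binom{\kappa}{k_i}$. The resulting map is equivariant. The smallest exponent of the variables $x_i$ occurring in it is $a+r(\kappa-m-1)=\nu_0$, so it is polynomial if and only if $\nu_0\ge0$.
\end{proof}

The group $G_{31}$ has one orbit of $60$ mirrors, with $e_H=2$. So $\nu_H=\nu$ and $D=15\nu$. The Galois conjugates of $V$ are $V$ and $V^*$.

\begin{theorem}\label{g31}
Let $W=G_{31}$. If $D$ is a positive integer coprime to $30$, then $\dim\Sing(V)=1$ for $D\equiv1\bmod4$, and $\dim\Sing(V^*)=1$ for $D\equiv3\bmod4$. In all other cases these spaces vanish.
\end{theorem}

\begin{proof}
The degrees $b_j$ are $1,13,17,29$ for $V$ and $7,11,19,23$ for $V^*$, and $W$ has regular elements of orders $20$ and $24$ \cite{LT}. Lemma~\ref{upper} with these two orders gives the required upper bounds.

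For existence we use Springer's realization \cite{Sp}. The Weyl group $E_8$ has a regular element $w$ with $w^2=-1$. Its centralizer is $G_{31}$, and the eigenspaces of $w$ for $i$ and $-i$ are $V$ and $V^*$. The $120$ root lines split into $60$ orthogonal pairs $\C\gamma,\C w\gamma$. The products $s=s_\gamma s_{w\gamma}$ are distinct, commute with $w$, and act as reflections in $V$ and $V^*$. So they are all the reflections of $G_{31}$. The forms $(\gamma,x)$ and $(w\gamma,x)$ are proportional on $V$, and $\pi_\gamma+\pi_{w\gamma}=(1-s)/2$. Therefore the restriction to $V$ of the system \eqref{system} for $E_8$ with the parameter $\nu$ is the direct sum of the systems for the $G_{31}$-modules $V$ and $V^*$.

For $E_8$ we also have $D=15\nu$, and the $b_j$ are the positive integers less than $30$ and coprime to $30$. Theorem~\ref{main} gives a nonzero solution $f$ of degree $D$. Its restriction to $V$ is nonzero because $V$ contains regular points. For $x\in V$ we have $wf(x)=f(ix)=i^Df(x)$, so the restriction takes values in $V$ or in $V^*$ as stated.
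\end{proof}

Finally let $W$ be any irreducible group of rank two, and let $g$ be the order of its image in $PGL(V)$. The lines with a nontrivial stabilizer in this image form three orbits $\A_1,\A_2,\A_3$. Their cardinalities $n_i$ satisfy $n_1+n_2+n_3=g+2$. Put $\nu_i=\nu_H$ if $\A_i$ consists of mirrors $H$, and $\nu_i=0$, $R_H=0$ otherwise. Then $2D=\sum_in_i\nu_i$.

Choose $H_i\in\A_i$. Its stabilizer $C_i\subset W$ acts in $H_i$ and $V/H_i$ by distinct characters $\lambda_i,\mu_i$. So $U$ is a sum of two lines with the characters $\lambda_i^\sigma,\mu_i^\sigma$, on which $R_{H_i}$ acts by $0$ and $\nu_i$ respectively. For $D\in\Z_{\ge0}$ let $K_i$ be the set consisting of the number $0$ if $\lambda_i^D=\lambda_i^\sigma$, and of the number $\nu_i$ if $\nu_i\in\Z_{\ge0}$ and $\lambda_i^{D-\nu_i}\mu_i^{\nu_i}=\mu_i^\sigma$.

\begin{theorem}\label{ranktwo}
Let $n=2$ and $D\in\Z_{\ge0}$. Then $\Sing(U)\ne0$ if and only if $\sum_in_ik_i\le D$ for some $k_i\in K_i$. Further, $\dim\Sing(U)=2$ if and only if $|K_i|=2$ and $n_i\nu_i\le D$ for $i=1,2,3$.
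\end{theorem}

\begin{proof}
Put $\delta_i=\prod_{H\in\A_i}\alpha_H$. Let $0\ne f\in\Sing(U)$ vanish to order $k_i$ along $H_i$. Its leading coefficient is an eigenvector of $R_{H_i}$ with the eigenvalue $k_i$, and of $C_i$ with the character $\lambda_i^{D-k_i}\mu_i^{k_i}$. Hence $k_i\in K_i$. Also $f$ is divisible by $\delta=\prod_i\delta_i^{k_i}$, so $\sum_in_ik_i\le D$.

Conversely, let $k_i\in K_i$ and $D'=D-\sum_in_ik_i\ge0$. We construct a nonzero element of $\Sing(U)$ divisible by $\delta$. Let $\widehat W$ be the finite group generated by all the reflections in $\C^*W$. Then $\C^*\widehat W=\C^*W$. The mirrors of $\widehat W$ are the lines $H\in\A_i$, with $e_H=g/n_i$, so it has $2g-2$ reflections. The function $\delta_i$ is multiplied by $\omega_H$ under $s_H$ if $H\in\A_i$, and it is fixed by the other reflections. So $\delta_1^{g/n_1}$ and $\delta_2^{g/n_2}$ are independent invariants. It follows that both degrees of $\widehat W$ equal $g$, and its centre has order $g$.

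Since $K_1\ne\emptyset$, the scalars $z\in W$ act in $U$ by $z^D$. We extend the action to $\C^*W$ by the same rule and divide it by the character of $\delta$. This gives an irreducible $\widehat W$-module $U'$ in which scalars act by $z^{D'}$. The reflection $s_{H_i}\in\widehat W$ equals $\lambda_i(w)^{-1}w$ for some $w\in C_i$. Hence the condition $k_i\in K_i$ means that it acts in $U'$ as a reflection whose fixed line is killed by $R'_{H_i}=R_{H_i}-k_i$. So the substitution $f=\delta f'$ turns \eqref{system} into a system of the same kind for $\widehat W$ and $U'$.

For an equivariant polynomial map $f'\colon V\to U'$ of degree $D'$ the form $df'-\sum_HR'_Hf'\,d\log\alpha_H$ is polynomial and vanishes on the Euler field. So it equals $\psi\cdot(x_1dx_2-x_2dx_1)$, where $\psi\colon V\to U'\otimes\det^{-1}$ is an equivariant polynomial map of degree $D'-2$. Let now $b_j,b_j^*$ refer to the $\widehat W$-module $U'$. Then $b_j\equiv D'\equiv-b_j^*\bmod g$, and $\sum_j(b_j+b_j^*)=3g$ by \eqref{gutkin}. By Poincar\'e duality in the coinvariant algebra the corresponding degrees for $U'\otimes\det^{-1}$ are $2g-2-b_j^*$. As $D'+b_j^*$ is a positive multiple of $g$, the equivariant polynomial maps $V\to U'\otimes\det^{-1}$ of degree $D'-2$ form a space of dimension exactly $\sum_j\big((D'+b_j^*)/g-1\big)$. The maps $f'$ form a space of dimension at least $\sum_j\big((D'-b_j)/g+1\big)$, which is larger by one. Hence $\psi=0$ for some $f'\ne0$, and $\delta f'\in\Sing(U)$.

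Suppose that $\dim\Sing(U)=2$. The determinant of two independent solutions is proportional to $\prod_i\delta_i^{\nu_i}$. If $\nu_i=0$, then their values at a nonzero point of $H_i$ span $U$. So $C_i$ acts in $U$ by the scalar $\lambda_i^D$, which is false. Hence $\nu_i>0$ and some nonzero solution vanishes on $H_i$, necessarily to order $\nu_i$. Thus $\nu_i\in K_i$ and $n_i\nu_i\le D$. Not all solutions vanish there, since the determinant has order less than $2\nu_i$. So $0\in K_i$.

Conversely, under these conditions the construction above gives for each $i$ a nonzero element of $\Sing(U)$ divisible by $\delta_i^{\nu_i}$. These three elements cannot all be proportional, as $\prod_i\delta_i^{\nu_i}$ has degree $2D>D$.
\end{proof}

\section{Singular polynomials in the exterior powers}

Let $W$ be arbitrary and $U=V^\sigma$. The modules $\Lambda^kU$ are irreducible by Steinberg's theorem, and the system \eqref{system} for $\Lambda^kU$ is the $k$th exterior power of the system for $U$. The number $\rho=\dim\Sing(U)$ is now known, and we are going to compute
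\[
\Pc(z)=\sum_{k=0}^n\dim\Sing(\Lambda^kU)\,z^k.
\]
Put $\theta_H=(\nu_H-a_H)/e_H$. We call $H$ \emph{resonant} if $\theta_H\in\Z_{\ge0}$. For Coxeter groups this means $c_H\in\frac12+\Z_{\ge0}$. The solution for $k=n$ is the Wronskian $\prod_H\alpha_H^{\nu_H}$. It belongs to $\Sing(\Lambda^nU)$ exactly when all the mirrors are resonant. This settles the case $n=2$, so we assume that $n\ge3$.

Let $M$ be the space of germs of solutions of \eqref{system} for $U$ at a regular base point. The braid group $\Br=\pi_1(\Vr/W)$ acts in $M$. It is generated by the braid reflections \cite{BMR}. Each of them is defined by a path $\tau$ from the base point to a generic point of a mirror $H$, and we denote its action by $T_\tau$. The Wronskian shows that $\det T_\tau=e^{2\pi i\theta_H}$.

\begin{lemma}\label{local}
\begin{enumerate}
\item Let $\theta_H\notin\Z_{\ge0}$. The solutions which are holomorphic and $s_H$-equivariant at the end of $\tau$ form a hyperplane $M_\tau\subset M$, fixed pointwise by $T_\tau$. The corresponding subspace of $\Lambda^kM$ is $\Lambda^kM_\tau$.
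\item Let $\theta_H\notin\Z_{<0}$. There is a line $\C v_\tau\subset M$ containing the image of $T_\tau-1$ such that any nonzero element of $v_\tau\wedge\Lambda^{k-1}M$ is, at the end of $\tau$, the product of $\alpha_H^{\nu_H}$ and a nonvanishing holomorphic map.
\item Let $H$ be resonant. Then $T_\tau=1+v_\tau\otimes\varphi_\tau$, where $\varphi_\tau\in M^*$ and $\varphi_\tau(v_\tau)=0$. Every $T_\tau$-invariant element of $\Lambda^kM$ is holomorphic at the end of $\tau$.
\item If $D>0$ and no $\theta_H$ is a negative integer, then the $v_\tau$ span $M$.
\end{enumerate}
The subspaces $M_\tau$ and $\C v_\tau$ depend holomorphically on the parameters. Those attached to one orbit of mirrors are permuted transitively by $\Br$.
\end{lemma}

\begin{proof}
The equations \eqref{system} in the directions parallel to $H$ have no pole on $H$. So it suffices to work on one $s_H$-stable transversal disc with the coordinate $z=\alpha_H$, and the subspaces in question do not change when the disc moves along $H$ away from the other mirrors. This gives transitivity. On the disc the system is $zf'=R(z)f$, where $R(z)$ is holomorphic and $R(0)=R_H$.

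A series $\sum_{m\ge0}f_mz^m$ with values in $\Lambda^kU$ is equivariant if $s_Hf_m=\omega_H^mf_m$ for all $m$. If $\theta_H\notin\Z_{\ge0}$, then $m-R_H$ is invertible on this eigenspace for all $m>0$. So the equivariant holomorphic solutions are freely determined by $f_0\in\Lambda^k(U^{s_H})$, and they are holomorphic in the parameters. This proves (1).

For the dual system, with the solution space $M^*$, the numbers $\theta_H$ and $D$ are replaced by $-1-\theta_H$ and $-D$. Let $\C v_\tau$ be the annihilator of the hyperplane given by (1) for this system. The elements of $v_\tau\wedge\Lambda^{k-1}M$ are the contractions of the Wronskian with the elements of $\Lambda^{n-k}(v_\tau^\perp)$, which gives (2). The first part of (3) follows since $\det T_\tau=1$. An invariant solution is meromorphic on the disc, and its order is an eigenvalue of $R_H$, that is, $0$ or $\nu_H>0$. Finally, a covector killing all the $v_\tau$ is a single-valued solution of the dual system which is holomorphic outside codimension two. It is entire and has degree $-D<0$, so it vanishes.
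\end{proof}

Let $N\subset M$ be the intersection of the hyperplanes $M_\tau$ over all paths to the nonresonant mirrors ($N=M$ if there are none). It is a $\Br$-submodule. A homogeneous map which is holomorphic outside codimension two is polynomial, so Lemma~\ref{local} gives
\begin{equation}\label{inv}
\Sing(\Lambda^kU)=(\Lambda^kN)^{\Br}.
\end{equation}
To compute these invariants we introduce, for $l-\rho\in2\Z_{\ge0}$, the polynomial
\[
\Sc_{l,\rho}(z)=(1+z)^\rho+\sum_{j=1}^{(l-\rho)/2}z^{\rho+2j}.
\]
We write $\Sc_l$ for $\Sc_{l,\rho}$ when $\rho\in\{0,1\}$ has the parity of $l$.

\begin{lemma}\label{transv}
Let $\dim L=l$, and let $\Gamma\subset GL(L)$ be generated by nontrivial transvections $1+v\otimes\varphi$ whose vectors $v$ span $L$. Suppose that every proper submodule lies in $L_0=L^\Gamma$, and put $\rho_0=\dim L_0$. Then the Poincar\'e polynomial of $(\Lambda L)^\Gamma$ is $\Sc_{l,\rho_0}$ if $L/L_0$ has an invariant symplectic form, and $(1+z)^{\rho_0}+z^l$ otherwise.
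\end{lemma}

\begin{proof}
The Zariski closure $G$ of $\Gamma$ is connected. Its image $\bar G\subset SL(L/L_0)$ is irreducible and contains a nontrivial transvection. Such a group is either $SL$ or $Sp$ \cite[Proposition 6.4]{BH}. The kernel of $G\to\bar G$ is a $\bar G$-stable subspace of $\Hom(L/L_0,L_0)$, so it equals $\Hom(L/L_0,L_1)$ for some $L_1\subset L_0$. Then $G$ acts in $L/L_1$ through the reductive group $\bar G$, and $L_0/L_1$ has an invariant complement. Its preimage is a submodule not contained in $L_0$. Hence it is $L$, and $L_1=L_0$.

The elements of $\Lambda L$ killed by all the operators $v\wedge\iota_\varphi$ with $v\in L_0$, $\varphi\in L_0^\perp$ form the space $\Lambda L_0+\Lambda^{\rho_0}L_0\wedge\Lambda L$. The second summand is isomorphic to $\Lambda(L/L_0)$. The invariants of $Sp$ in it are spanned by the powers of the invariant bivector, and those of $SL$ are the components of the lowest and the highest degree.
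\end{proof}

\begin{corollary}\label{tree}
Let $\Gamma$ be generated by $1+v_i\otimes\varphi_i$, where $v_1,\dots,v_l$ is a basis of $L$. Suppose that $\varphi_i(v_j)\ne0$ exactly when $i,j$ are adjacent in a given tree. Then the Poincar\'e polynomial of $(\Lambda L)^\Gamma$ is $\Sc_{l,\rho_0}$. If the tree is a path, it is $\Sc_l$.
\end{corollary}

\begin{proof}
The case $l=1$ is trivial. A submodule not contained in $L_0$ contains some $v_i$, hence all of them. Since the graph is a tree, there are $\gamma_i\ne0$ such that the matrix $\gamma_i\varphi_i(v_j)$ is skew-symmetric. It defines an invariant form with the radical $L_0$, so Lemma~\ref{transv} applies. For a path this matrix has corank at most one.
\end{proof}

Suppose now that $W$ is a Coxeter group or one of the Shephard groups $G(r,1,n)$, $G_{25}$, $G_{26}$, $G_{32}$. Then $\Br$ is an Artin group whose diagram is a tree, and its standard generators are braid reflections \cite{BMR}. For these Shephard groups the types are $B_n,A_3,B_3,A_4$. Let $m_{ij}$ be the Coxeter matrix. We use the notation $T_i,M_i,v_i$ for the standard generators, and put $q_i=\det T_i$, $X_i=T_i-1$. The operators $X_i$ have rank at most one, and $X_i=v_i\otimes\varphi_i$ when $v_i$ is defined. We need the familiar relations for reflection representations of Hecke algebras.

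\begin{lemma}\label{cartan}
For all values of the parameters $X_iX_j=0$ if $m_{ij}=2$. The trace of $X_iX_j$ equals $-q_i$ if $m_{ij}=3$, equals $-q_i-q_j$ if $m_{ij}=4$, and is nonzero if $m_{ij}=5$. Under the assumptions of Lemma~\ref{local}(4) the vectors $v_1,\dots,v_n$ form a basis of $M$.
\end{lemma}

\begin{proof}
At $\nu=0$ the $T_i$ are $n$ reflections generating the irreducible action of $W$ in $U$. So for small $\nu$ the images of the $X_i$ are independent lines, and the action is irreducible. If $m_{ij}=2$, then $X_iX_j=X_jX_i$ has its image in two different lines, so it is zero. For adjacent $i,j$ irreducibility now forces $\tr X_iX_j\ne0$. On the plane $\langle v_i,v_j\rangle$ the pair $T_i,T_j$ acts irreducibly, as it does at $\nu=0$. There $T_iT_j$ has the determinant $q_iq_j$ and the trace $q_i+q_j+\tr X_iX_j$.

If $m_{ij}=4$, then $(T_iT_j)^2$ is a scalar on the plane, so this trace is zero. If $m_{ij}$ is odd, then $q_i=q_j$ and $(T_iT_j)^{m_{ij}}$ is a scalar on the plane. So the ratio of the eigenvalues is constant, and $\tr X_iX_j$ is a nonzero constant multiple of $q_i$. For $m_{ij}=3$ the braid relation reads $(q_i+\tr X_iX_j)(X_i-X_j)=0$. All these identities extend analytically to arbitrary $\nu$. Finally, the span of the $v_i$ is a submodule, so it contains every $v_\tau$.
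\end{proof}

Among these groups $G(r,1,n)$, $F_4$ and $G_{26}$ have two orbits of mirrors $\A',\A''$, taken in either order. We mark the data of the orbits by primes. The diagram is a path. We number it so that the vertices $1,\dots,l$ belong to $\A'$. Then $m_{l,l+1}=4$, and the other edges have $m_{ij}=3$. In each case $e'|\A'|=lh$, $e''|\A''|=(n-l)h$, and one of $e',e''$ equals $2$. By Lemma~\ref{cartan}, the determinant of the matrix $\varphi_i(v_j)$ over the $k$ vertices of one orbit is
\begin{equation}\label{det}
q^k-q^{k-1}+\dots+(-1)^k,
\end{equation}
where $q$ is the common value of the $q_i$.

\begin{lemma}\label{wall}
Let $\theta'\notin\Z_{<0}$ and $\theta''\notin\Z_{\ge0}$. Then $v_i\in M_j$ for $i\le l<j$ with $(i,j)\ne(l,l+1)$. Further, $v_l\in M_{l+1}$ if and only if $\theta''-\theta'\in\frac12+\Z_{\ge0}$.
\end{lemma}

\begin{proof}
The first claim follows from $X_jX_i=0$ for nonintegral $\theta',\theta''$, and by continuity in general. The locus where $v_l\in M_{l+1}$ is locally given by one holomorphic equation, and $q_l+q_{l+1}=0$ on it. Hence, within our domain, it is a union of some of the lines $\theta''-\theta'=\mathrm{const}\in\frac12+\Z$. At a generic point of such a line $\tr X_lX_{l+1}=0$, so $v_l\in M_{l+1}$ or $v_{l+1}\in M_l$. By symmetry it suffices to show that the first alternative implies $\theta''-\theta'>0$.

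In that case $L=\langle v_1,\dots,v_l\rangle$ is a submodule, and $\dim L=l$ by \eqref{det}. It contains all the $v_\tau$ for $\A'$ and lies in all the $M_\tau$ for $\A''$. By Lemma~\ref{local} the quotient of $v_1\wedge\dots\wedge v_l$ by $\prod_{H\in\A'}\alpha_H^{\nu'}$ is a nonzero polynomial map. Its degree is
\[
lD-|\A'|\nu'=\frac{l(n-l)h}{n}\Big(\theta''-\theta'+\frac{a''}{e''}-\frac{a'}{e'}\Big)\ge0.
\]
Since $|a''/e''-a'/e'|<\frac12$, we get $\theta''-\theta'>0$.
\end{proof}

The next theorem covers all the irreducible groups of rank at least three and all values of the parameters.

\begin{theorem}\label{exterior}
Let $n\ge3$, let $U$ be a Galois conjugate of $V$, and let $\rho=\dim\Sing(U)$.
\begin{enumerate}
\item If no mirror is resonant, then $\Pc=(1+z)^\rho$.
\item Let all the mirrors be resonant. Then $\Pc=\Sc_{n,\rho}$ for the Coxeter groups, the Shephard groups and $G_{31}$, while $\Pc=(1+z)^\rho+z^n$ for $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, $G_{34}$.
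\item Let $W$ be $G(r,1,n)$, $F_4$ or $G_{26}$, with $\A'$ resonant and $\A''$ nonresonant. Then $\Pc=\Sc_l$ if $\theta''-\theta'\in\frac12+\Z_{\ge0}$, and $\Pc=(1+z)^\rho$ otherwise.
\item Let $W=G(r,p,n)$, $p>1$, with the notation of Theorem~\ref{imprim}. If $\kappa\notin\frac12+\Z_{\ge0}$, then $\Pc=(1+z)^\rho$. Let $\kappa\in\frac12+\Z_{\ge0}$, and let $\Pc_1$ be the polynomial for $G(r,1,n)$ with the same $\kappa,\nu_0$. Then $\Pc=\Pc_1$ unless $\theta\in\frac1p\Z\setminus\Z$ and $\nu_0\ge0$. In the latter case $\Pc=\Pc_1+z\Sc_{n-1}$ if $\kappa-\theta\in\Z_{>0}$, and $\Pc=\Pc_1+z^n$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The group $\Br$ acts trivially in $N$, so the claim follows from \eqref{inv}.

(2) Here $N=M$ and $D>0$. For the Coxeter and Shephard groups all $q_i=1$, and the claim follows from Lemma~\ref{cartan} and Corollary~\ref{tree}. The other six groups have one orbit of mirrors, with $e_H=2$ and $\nu_H=\nu$ odd. They have nonscalar regular elements, so $\rho<n$ by Lemma~\ref{upper}. Thus the $T_\tau$ are conjugate nontrivial transvections. A submodule not contained in $M^\Br$ contains some $v_\tau$, hence all of them, so it is $M$. Therefore Lemma~\ref{transv} applies, and it remains to decide whether $M/M^\Br$ is symplectic.

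For the five well-generated groups $D=h\nu/2$. Let $wx_0=\omega x_0$, where $\omega=e^{2\pi i/h}$ and $x_0\in\Vr$. The path $e^{2\pi is/h}x_0$, $0\le s\le1$, has the monodromy $e^{2\pi iD/h}w^{-1}=-w^{-1}$. In the symplectic case the spectrum of $w$ in $U$, and hence in $V^*$, would be closed under inversion. The spectrum in $V^*$ consists of the numbers $\omega^{d_j-1}$. It contains $\omega^{-1}$ but not $\omega$, since no degree of these groups equals $2$.

For $G_{31}$ we have $D=15\nu$, so $\rho=0$ both for $G_{31}$ and for $E_8$. By the Coxeter case, $E_8$ has a solution which is a bivector of degree $30\nu\equiv2\bmod4$, equivariant and nondegenerate at the regular points. Restrict it to $V$ as in the proof of Theorem~\ref{g31}. Its values lie in the $(-1)$-eigenspace of the element $w$ of that proof, which is $\Lambda^2V\oplus\Lambda^2V^*$. Both components are nondegenerate, so $M$ is symplectic for $U=V$ and for $U=V^*$.

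(3) If $\Br$ acts nontrivially in $N$, then $N$ contains some $v_\tau$ for $\A'$, and hence $v_l\in N\subset M_{l+1}$. So by Lemma~\ref{wall} we may assume that $\theta''-\theta'\in\frac12+\Z_{\ge0}$. Then $D>0$, the $v_i$ form a basis, and $L=\langle v_1,\dots,v_l\rangle\subset N$. The covectors $\varphi_{l+1},\dots,\varphi_n$ vanish on $N$, and they are independent by \eqref{det} with $q=-1$. Hence $N=L$, and we apply Corollary~\ref{tree}.

(4) We use the braid group of $G=G(r,1,n)$, with $T_1$ attached to a coordinate mirror. The space $\Sing(\Lambda^kU)$ splits according to the characters of $G/W\cong\Z/p\Z$. The trivial character gives the corresponding space for $G$. Let $f\ne0$ belong to a nontrivial character. Then $T_jf=f$ for $j\ge2$, and $T_1$ multiplies $f$ by a nontrivial $p$th root of unity. This root must be $q_1=e^{2\pi i\theta}$. So $\theta\in\frac1p\Z\setminus\Z$ and $f\in v_1\wedge\Lambda^{k-1}M$. The number $\nu_0=a+r\theta$ is then an integer. By Lemma~\ref{local}(2) such a solution is holomorphic along the coordinate mirrors exactly when $\nu_0\ge0$. We assume these conditions on $\theta$ and $\nu_0$ whenever we consider nontrivial characters.

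Let $\kappa\notin\frac12+\Z_{\ge0}$, and let $N'$ be the intersection of the $M_\tau$ for the noncoordinate mirrors. Then $f\in\Lambda^kN'$, whence $v_1\in N'$. The operators $T_j$, $j\ge2$, are trivial on $N'=\C v_1\oplus(N'\cap M_1)$, so both summands lie in $\Sing(U)$. Thus $f\in\Lambda^k\Sing(U)$. The same holds for the trivial character, by (1) or by (3) with $l=1$. Hence $\Pc=(1+z)^\rho$.

Let $\kappa\in\frac12+\Z_{\ge0}$. Then $D>0$ and the $v_i$ form a basis. By Lemma~\ref{local}(3) we have to count all the elements of $v_1\wedge\Lambda M$ fixed by $T_2,\dots,T_n$. The vector $v_1$ itself is fixed exactly when $\varphi_2(v_1)=0$, and by Theorem~\ref{imprim} this happens exactly when $\kappa-\theta\in\Z_{>0}$. In that case we count the invariants in $\Lambda(M/\C v_1)$, and Corollary~\ref{tree} gives $z\Sc_{n-1}$. Otherwise the submodule $\{v\in M: v\wedge f=0\}$ contains $v_1$, hence $v_2$, hence all the $v_i$. So $f$ is a multiple of the Wronskian, which contributes $z^n$.
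\end{proof}

\section{Explicit formulas for Coxeter groups}

Let $W$ be a Coxeter group, let $c$ be constant, and let $U=V^*\cong V$. Then $D=hc$. By Theorem~\ref{exterior} we have $\Sing(\Lambda^kV)=\Lambda^k\Sing(V)$ unless $c=m+\frac12$ with $m\in\Z_{\ge0}$. We now describe the remaining case.

Let $t^1=t,t^2,\dots,t^n$ be the Saito polynomials. They are basic invariants of degrees $d_\alpha=b_\alpha+1$, normalized so that the matrix $P_{\alpha\beta}=(dt^{n+1-\alpha},dt^\beta)$ satisfies $\p_tP=1$. We take $u_\alpha=dt^\alpha$. By Remark~\ref{closed} and \cite[Proposition 3.3]{Dub} (see also \cite[Section 2]{FS}) the equation $\nabla_t(u\xi)=0$ is \eqref{ok} with this $P$ and $B=\Diag(b_\alpha/h)-c$. Put $\mu=\Diag(b_\alpha/h-\frac12)$ and
\begin{gather*}
(f_1,\dots,f_n)=(dt^1,\dots,dt^n)\,(\mu-m)^{-1}P\cdots(\mu-2)^{-1}P\,(\mu-1)^{-1}P,\\
\Phi=\bigwedge_{b_\alpha=h/2}f_\alpha,\qquad
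\Omega=\sum_{b_\alpha>h/2}\frac{f_\alpha\wedge f_{n+1-\alpha}}{2b_\alpha-h}.
\end{gather*}
An empty product is equal to $1$. The skew form used in the next proof is the one behind the Varchenko--Givental Poisson structure \cite{VG} and Dubrovin's odd periods \cite{Dub}.

\begin{proposition}\label{explicit}
Let $c=m+\frac12$, $m\in\Z_{\ge0}$. A basis of $\bigoplus_k\Sing(\Lambda^kV)$ is formed by the exterior monomials in the $\rho$ forms $f_\alpha$ with $b_\alpha=h/2$, together with the forms $\Phi\wedge\Omega^j$, $1\le j\le(n-\rho)/2$.
\end{proposition}

\begin{proof}
The forms $f_\alpha$ with $b_\alpha=h/2$ are the basis \eqref{product} of $\Sing(V)$. Let $\eta$ be the antidiagonal unit matrix. Then $\eta P$ is symmetric and $\eta\mu=-\mu\eta$. For two solutions $\xi,\xi'$ of $P\p_t\xi+\mu\xi=0$ we get
\[
\p_t(\xi^T\eta\mu\,\xi')=\xi^T\mu\big(\eta P^{-1}-(P^{-1})^T\eta\big)\mu\,\xi'=0.
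\]
The radical of the skew form $\eta\mu$ is $\ker\mu$, which consists of constant solutions. The inverse bivector modulo this radical is proportional to $\sum_{b_\alpha>h/2}\epsilon_\alpha\wedge\epsilon_{n+1-\alpha}/(2b_\alpha-h)$. So the product of any of its powers with $\bigwedge_{b_\alpha=h/2}\epsilon_\alpha$ solves the corresponding exterior power of this system.

Since $B=\mu-m$, Lemma~\ref{shift} gives $\nabla_t(\Phi\wedge\Omega^j)=0$. The coefficients of $f_\alpha$ have degree $b_\alpha+mh$, so those of $\Phi\wedge\Omega^j$ have degree $(\rho+2j)D$. Hence this form is singular by Lemma~\ref{one}. The listed forms are independent because $f_1,\dots,f_n$ are independent at the regular points. By Theorem~\ref{exterior}(2), or by the Wronskian if $n=2$, they form a basis.
\end{proof}

\begin{example}
For $c\in\frac12+\Z_{\ge0}$ the module $\Lambda^kV$, $k>0$, occurs among the singular polynomials exactly for $k=2,4,6$ in type $E_6$, for $k=1,3,5,7$ in type $E_7$, and for $k=2,4,6,8$ in type $E_8$, each time with multiplicity one. For $E_8$ and $c=\frac12$ the copy of $\Lambda^2V$ is spanned by the polynomials
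\[
\sum_{\alpha=1}^8\frac{1}{d_\alpha-16}\,\frac{\p t^\alpha}{\p x_i}\frac{\p t^{9-\alpha}}{\p x_j},\qquad 1\le i<j\le8,
\]
of degree $30$. In type $A$ we recover the hook shapes in Dunkl's list \cite{Du}.
\end{example}

\end{document}
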